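\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\reff}{\mathcal{R}\mathrm{eff}}
\newcommand{\cutle}{\preceq_{\square}}
\newcommand{\tp}{^{\intercal}}
\DeclareMathOperator{\polyloglog}{polyloglog}
\DeclareMathOperator{\polylog}{polylog}

\title{Edge-Disjoint Shortcuts, Effective Resistance,\\ and Thin Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the shortcut theorem of Anari and Oveis Gharan, which underlies their $\polyloglog(n)$ bounds for thin trees and for the integrality gap of Asymmetric TSP. For every $k$-edge-connected graph $G$ we find a positive definite matrix $D$, bounded by the Laplacian of $G$ on every cut, and an $\Omega(k)$-edge-connected spanning subgraph whose edges have effective resistance $O(\log^3(k)/k)$ with respect to $D$. No relation between $k$ and the number of vertices is assumed, and $D$ is a graph Laplacian plus a small multiple of the identity.

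The earlier arguments bound the dual of a convex program by a geometric charging scheme over many scales. We build the shortcuts directly, from subtrees of $G$ that are discarded as soon as they are used. Beyond basic linear algebra, the proof needs only the Nash-Williams--Tutte theorem and the separating hyperplane theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

An instance of the Asymmetric Traveling Salesman Problem (ATSP) consists of $n$ cities and a nonnegative cost for each ordered pair of them. One asks for a cheapest closed walk through all the cities. The Held--Karp relaxation \cite{HK70} replaces the walk by a fractional circulation that sends one unit through each city and at least one unit out of each nonempty proper set of cities. Asadpour, Goemans, M\k{a}dry, Oveis Gharan and Saberi \cite{AGMOS17} bounded its integrality gap by $O(\log n/\log\log n)$, and Anari and Oveis Gharan \cite{AO15} improved the bound to $\polyloglog(n)$. A constant bound was later obtained, by different methods, by Svensson, Tarnawski and V\'egh \cite{STV20}.

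\paragraph{Thin Trees.}
The first two of these bounds come from a question about undirected graphs.

\begin{definition}
A spanning tree of a graph $G$ is \emph{$\alpha$-thin} if it contains at most an $\alpha$ fraction of the edges of each cut of $G$.
\end{definition}

If, for some $k\ge\log n$, all $k$-edge-connected graphs on $n$ vertices have $\alpha/k$-thin trees, then the integrality gap is $O(\alpha)$ \cite{AGMOS17,OS11}. Goddyn \cite{God04} conjectured that thinness tends to zero as the connectivity grows, regardless of $n$. The optimal rate $O(1/k)$ was proved for graphs of bounded genus \cite{OS11}, and for the cuts in a given laminar family \cite{KO23}. For general graphs, \cite{AO15} obtained $\polyloglog(n)/k$. Recently OpenAI \cite{Ope26a,Ope26b} proved the rate $O(1/k)$ for all graphs, building on the method of \cite{AO15}.

\paragraph{Summary of our Contribution.}
We give a new and much shorter proof of the main theorem of \cite{AO15}. That theorem says that the effective resistances of a highly connected set of edges can be made small without increasing any cut. Our proof is combinatorial and uses no result of \cite{AO15,Ope26a,Ope26b}.

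\subsection{Spectrally Thin Trees}

Let $G=(V,E)$ be a graph. For a pair $e=\{u,v\}$ put $\chi_e=\bone_u-\bone_v$ and $L_e=\chi_e\chi_e\tp$. The Laplacian of $G$ is $L_G=\sum_{e\in E}L_e$; in a weighted graph each term is multiplied by its weight. Thus $\bone_S\tp L_G\bone_S$ is the size of the cut $(S,\overline S)$. We write $A\preceq B$ if $B-A$ is positive semidefinite, and
\[
A\cutle B\quad\text{if}\quad \bone_S\tp A\bone_S\le \bone_S\tp B\bone_S\ \text{ for all }\emptyset\ne S\subsetneq V .
\]

A tree $T$ with $L_T\preceq\alpha L_G$ is called $\alpha$-spectrally thin, and it is in particular $\alpha$-thin. By the work of Marcus, Spielman and Srivastava \cite{MSS15}, such a tree exists when all edges have effective resistance at most a small constant times $\alpha$; see \cite{HO14}. High connectivity does not guarantee this, since there may be a cut whose edges all have resistance close to $1$.

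The remedy of \cite{AO15} is to measure resistance in a different matrix. A \emph{shortcut matrix} is a positive definite $D$ with $D\cutle L_G$, and the effective resistance of $e$ with respect to $D$ is $\reff_D(e)=\chi_e\tp D^{-1}\chi_e$. The following theorem turns such a matrix into a thin tree.

\begin{theorem}[\cite{AO14}]\label{thm:basis}
Let $D\succ0$, and let $F\subseteq E$ be such that $(V,F)$ is $k$-edge-connected and $\reff_D(e)\le\epsilon$ for all $e\in F$. Then some spanning tree $T\subseteq F$ satisfies $L_T\preceq O(\epsilon+1/k)(D+L_G)$.
\end{theorem}

\subsection{Our Contribution}

A \emph{shortcut graph} is a graph $K$ on $V$, with nonnegative edge weights, such that $L_K\cutle L_G$.

\begin{theorem}[Main]\label{thm:main}
Let $G=(V,E)$ be a $k$-edge-connected graph on $n\ge2$ vertices, with $k\ge2$. There are a shortcut matrix $0\prec D\cutle L_G$ and a set $F\subseteq E$ such that $(V,F)$ is $k/1000$-edge-connected and
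\[
\reff_D(e)=O\!\left(\frac{\log^3k}{k}\right)\qquad\text{for all }e\in F .
\]
Moreover, $D=\frac12L_K+\frac1{2n}I$ for a shortcut graph $K$.
\end{theorem}

This contains the main theorem of \cite{AO15} (Theorem~1.6 there), which assumes $k\ge7\log n$, gives the bound $\polylog(k)/k$, and allows $D$ to be an arbitrary shortcut matrix. The applications follow as in that paper. Theorem~\ref{thm:basis} is used only for these applications.

\begin{corollary}
For $k\ge2$ and $n\ge4$, every $k$-edge-connected graph on $n$ vertices has a spanning tree of thinness $O(\min\{\log k,\log\log n\}^3/k)$. Hence the Held--Karp relaxation has integrality gap $O((\log\log n)^3)$.
\end{corollary}

\begin{proof}
Theorems \ref{thm:main} and \ref{thm:basis} give thinness $O(\log^3(k)/k)$, since $D+L_G\cutle2L_G$. This suffices when $k=O(\log n)$. For larger $k$, keep each edge independently with probability $p=C\log(n)/k$, for a large constant $C$. By Karger's theorem \cite{Kar99}, with positive probability every cut retains between a $p/2$ and a $2p$ fraction of its edges. The sample then has an $O((\log\log n)^3/\log n)$-thin tree, and the thinness of this tree in $G$ is at most $2p$ times as large. The bound on the integrality gap follows from the reduction quoted above.
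\end{proof}

\paragraph{Comparison with Earlier Proofs.}
The proof in \cite{AO15} has two parts. The first finds a shortcut matrix for a given \emph{locally connected hierarchy} of vertex sets. It passes to the dual of a convex program, extracts families of $L_1$ balls from a singular value estimate, and charges their radii to the edges by a long induction on labeled hollowed balls. The second part constructs a hierarchy of expanders and refines it repeatedly.

The closest later work is \cite{Ope26a}. It replaces the second part by a fixed-point argument, which already removes the dependence on $n$. It retains the first part, and reproves a weaker form of it by the same dual and geometric method; \cite{Ope26b} extends that method to a larger cone of metrics. The result of \cite{Ope26a} is that, among $r$ disjoint spanning trees, the edges of resistance $O(r^{-1/2})$ can be made to contain $(1-o(1))r$ disjoint spanning trees. This nearly lossless packing is what leads to thinness $O(1/k)$, and we do not reprove it.

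Here the first part is replaced by the direct construction of Section~\ref{sec:chain}, and the second by the separation argument of Section~\ref{sec:main}. There is no dual program to estimate, and no ball packing, expander or fixed-point theorem.

\subsection{Main Components of the Proof}

\paragraph{Locally Connected Chains.}
Following \cite{AO15}, we first treat nested partitions whose parts induce highly connected subgraphs. We make a constant fraction of the edges crossing each partition have small resistance. As in \cite{Ope26a}, the partitions come from thresholding, one partition is kept for each dyadic range of the number of crossing edges, and the resulting matrices are averaged.

\paragraph{Edge-Disjoint Pieces.}
For each partition we group most endpoints of the relevant crossing edges into \emph{pieces}. A piece is a subtree of $G$ holding $\Theta(k)$ endpoints. The main new step is that the pieces can be chosen essentially edge-disjoint across all the partitions, however many there are. Inside each piece we add dyadic chords, as in the Rademacher--Menshov inequality \cite{Rad22,Men23}. A piece then behaves almost like one vertex of degree $\Theta(k)$, and Foster's identity \cite{Fos49} shows that most edges between pieces have small resistance.

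\paragraph{Raising Weights.}
To pass from chains to all cuts, we put weights on the edges and repeatedly raise the weights of light edges, in the spirit of greedy tree packing \cite{Tho07}. A separating hyperplane tells us which weights to raise. The result for chains shows that the process must stop, and it can only stop at the desired set $F$.

\subsection{Organization}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:overview} states the main technical theorem, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from it. Section~\ref{sec:chain} proves the technical theorem.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and loopless, and may have parallel edges. Logarithms are to base $2$. Throughout, $G=(V,E)$ is $k$-edge-connected and has $n\ge2$ vertices. For $c\in\R^E$ and $A\subseteq E$ we write $c(A)=\sum_{e\in A}c_e$. For a partition $P$ of $V$, let $E(P)$ be the set of edges joining different parts. Summing the sizes of the cuts around the parts gives
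\begin{equation}\label{eq:parts}
|P|\le 2|E(P)|/k\qquad\text{whenever }|P|\ge2 .
\end{equation}

\subsection{Facts from Linear Algebra}

\begin{fact}\label{fact:reff}
If $D\succ0$ and $D\succeq\gamma L_e$ with $\gamma>0$, then $\reff_D(e)\le1/\gamma$.
\end{fact}
\begin{proof}
Evaluating both forms at $D^{-1}\chi_e$ gives $\reff_D(e)\ge\gamma\,\reff_D(e)^2$.
\end{proof}

\begin{fact}[Foster \cite{Fos49}]\label{fact:foster}
Let $\Gamma$ be an unweighted graph, and put $R_e=\chi_e\tp L_\Gamma^\dagger\chi_e$ for each edge $e$, where $\dagger$ denotes the pseudoinverse. Then $\sum_eR_e\le|V(\Gamma)|$, and $(\chi_e\tp y)^2\le R_e\cdot y\tp L_\Gamma y$ for every vector $y$.
\end{fact}
\begin{proof}
The sum is $\operatorname{Tr}(L_\Gamma^\dagger L_\Gamma)$, the rank of $L_\Gamma$. The second statement is the Cauchy--Schwarz inequality, since $\chi_e$ lies in the image of $L_\Gamma$.
\end{proof}

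\subsection{Background in Graph Theory}

\begin{theorem}[Nash-Williams, Tutte \cite{NW61,Tut61}]\label{thm:nw}
A $2q$-edge-connected graph contains $q$ edge-disjoint spanning trees.
\end{theorem}

We regard a single vertex as $h$-edge-connected for every $h$. The \emph{$h$-strong components} of a graph are the maximal vertex sets that induce $h$-edge-connected subgraphs \cite{BK96}.

\begin{lemma}\label{lem:strong}
The $h$-strong components form a partition $P$ of the vertices, which can only become coarser when edges are added. At most $h(|P|-1)$ edges join different components.
\end{lemma}
\begin{proof}
If two sets intersect, then every cut of their union splits one of them. So two intersecting sets that induce $h$-edge-connected subgraphs have a union that does too, and the first sentence follows. By maximality, the subgraph induced by a union of two or more components has a cut with fewer than $h$ edges. This cut splits no component. Splitting recursively separates all components with $|P|-1$ such cuts.
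\end{proof}

\begin{lemma}[Splitting a Tree]\label{lem:split}
Let $q\ge1$ be an integer, and place at least $q$ tokens on the vertices of a tree. The tree can be written as a union of edge-disjoint subtrees, and each token assigned to one subtree containing its vertex, so that every subtree receives between $q$ and $3q$ tokens. Subtrees may be single vertices, and these may repeat.
\end{lemma}
\begin{proof}
With at most $3q$ tokens, take the whole tree. Otherwise root the tree, and regard each token as a new leaf hanging from its vertex. Let $v$ be a deepest original vertex with at least $q$ tokens below it. Each branch below $v$ has at most $q$ tokens, so some of these branches together have between $q$ and $2q$. With $v$ they form one subtree. Remove these branches, keeping $v$. More than $q$ tokens remain, and we continue by induction.
\end{proof}

\begin{lemma}[Dyadic Chords]\label{lem:dyadic}
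Let $Z$ be a tree with vertices in $V$, and let $U$ be a nonempty set of at most $2^\ell$ of its vertices. There are an unweighted graph $K_Z$ and a vertex $r_Z\in U$ such that $L_{K_Z}\cutle2\ell L_Z$ and
\[
(x_u-x_{r_Z})^2\le\ell\cdot x\tp L_{K_Z}x\qquad\text{for all }u\in U,\ x\in\R^V .
\]
\end{lemma}
\begin{proof}
Take a closed walk that traverses each edge of $Z$ twice. List $U$ as $u_0,u_1,\dots$ in order of first visit, and put $r_Z=u_0$. Let $K_Z$ be the union of the $\ell$ paths $u_0,u_{2^i},u_{2\cdot2^i},u_{3\cdot 2^i},\dots$ for $0\le i<\ell$. The edges of one such path replace disjoint sections of the walk. So the path crosses any cut at most as often as the walk does, which gives $L_{K_Z}\cutle2\ell L_Z$. Deleting the lowest binary one of an index $a>0$ moves $u_a$ along an edge of $K_Z$. Hence each $u_a$ is joined to $u_0$ by a path with at most $\ell$ edges, and the inequality follows by Cauchy--Schwarz.
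\end{proof}

\section{Overview of Our Approach}\label{sec:overview}

For $k<1000$, Theorem~\ref{thm:main} holds with $K=G$ and $F=E$. Indeed, $D=\frac12L_G+\frac1{2n}I$ is a shortcut matrix, and $\reff_D(e)\le2$ by Fact~\ref{fact:reff}. From now on we assume $k\ge1000$ and fix
\[
q=\lfloor k/1000\rfloor,\qquad \ell=\lceil\log k\rceil+1,\qquad \kappa=\frac{q}{7000\,\ell^3}.
\]
The next example is only motivation.

\begin{example}
Take two long paths with every edge repeated $k$ times, and join them by $k$ widely spaced rungs. Each rung has resistance close to $1$. We can lower these resistances by adding chords between the ends of the rungs, and the long paths pay for the chords in every cut. In a general graph there may be many scales, and they cannot all be paid for by the same paths. But once a few rungs are available, most of one side of the ladder is no longer needed for connectivity. We may spend that side on chords, delete it, and route everything at later scales through the other side. Section~\ref{sec:pieces} does this in an arbitrary graph.
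\end{example}

\subsection{Locally Connected Chains}

\begin{definition}
A \emph{locally connected chain} is a family of partitions of $V$, totally ordered by refinement, in which every part induces a $2q$-edge-connected subgraph of $G$.
\end{definition}

The set of edges of small resistance does not depend convexly on the shortcut graph. We therefore use a fractional version of it.

\begin{definition}
A vector $c\in[0,1]^E$ is \emph{achievable} if there is a shortcut graph $K$ such that $L_K\succeq\kappa c_eL_e$ for every $e\in E$.
\end{definition}

These conditions are closed and convex in the pair $(K,c)$, and the weights of a shortcut graph are bounded by the degrees of $G$. So the achievable vectors form a compact convex set. This set contains $0$, and it is closed under decreasing coordinates within $[0,1]$.

\subsection{Main Technical Theorem}

\begin{theorem}[Main Technical]\label{thm:chain}
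For every locally connected chain there is an achievable vector $c$ such that $c(E(P))\ge|E(P)|/8$ for every partition $P$ in the chain.
\end{theorem}

\section{Proof of the Main Theorem}\label{sec:main}

In this section we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:chain}.

\subsection{Construction of a Chain from Edge Weights}

Given weights $\lambda\in\R_{\ge0}^E$ and a threshold $t\ge0$, let $P_t$ be the partition into $2q$-strong components of the graph $G_t=(V,\{e:\lambda_e\le t\})$. These partitions form a locally connected chain, and $P_t=\{V\}$ for large $t$. Let $\rho_e(\lambda)$ be the least $t\ge0$ such that $e\notin E(P_t)$. Raising weights removes edges from each $G_t$, so $\rho_e(\lambda)$ is nondecreasing in $\lambda$. Define
\[
F(\lambda)=\{e\in E:\lambda_e\le\rho_e(\lambda)\}.
\]

\begin{lemma}\label{lem:light}
The graph $(V,F(\lambda))$ is $2q$-edge-connected.
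\end{lemma}
\begin{proof}
Given a cut, let $e$ be an edge of it that minimizes $\rho_e(\lambda)$, and put $t=\rho_e(\lambda)$. The cut splits the part of $P_t$ containing $e$, so it contains at least $2q$ edges of $G_t$. Each such edge $f$ has $\lambda_f\le t\le\rho_f(\lambda)$.
\end{proof}

\begin{lemma}\label{lem:response}
If $\lambda_e\le\rho_e(\lambda)+1$ for all $e$, then some achievable $c$ satisfies $\langle\lambda,c\rangle\ge\frac19(\lambda(E)-|E|)$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:chain} to the chain $\{P_t\}$ to obtain $c$, and fix $t\ge0$. By Lemma~\ref{lem:strong} and \eqref{eq:parts}, the number of edges of $E(P_t)$ with weight at most $t$ is at most $2q(|P_t|-1)\le|E(P_t)|/250$. On the other hand, an edge with $\lambda_e>t+1$ has $\rho_e(\lambda)>t$, and so lies in $E(P_t)$. Since $c\le1$,
\[
c(\{e:\lambda_e>t\})\ \ge\ \Big(\frac18-\frac1{250}\Big)|E(P_t)|\ \ge\ \frac19\,|\{e:\lambda_e>t+1\}| .
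\]
Integrate over $t\ge0$.
\end{proof}

\subsection{Extraction of the Set of Good Edges}

\begin{proposition}\label{prop:extract}
There is a set $F\subseteq E$ such that $(V,F)$ is $2q$-edge-connected and $\frac1{10}\bone_F$ is achievable.
\end{proposition}
\begin{proof}
Suppose not. Starting from $\lambda=0$, we raise the weights while maintaining
\begin{equation}\label{eq:invariants}
\lambda_e\le\rho_e(\lambda)+1\ \text{ for all }e,\qquad\quad
\langle\lambda,c\rangle\le\lambda(E)/10\ \text{ for all achievable }c .
\end{equation}
Let $F=F(\lambda)$. By Lemma~\ref{lem:light}, $\frac1{10}\bone_F$ is not achievable. So there is a separating vector $\mu\in\R^E$ with $\langle\mu,c\rangle<\mu(F)/10$ for all achievable $c$. Replace by zero the coordinates of $\mu$ that are negative or lie outside $F$. The inequality survives: the right side does not decrease, and zeroing the same coordinates of an achievable vector leaves it achievable. Taking $c=0$ shows that $\mu\neq0$, so we may scale $\mu$ to have largest coordinate $1$.

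Now replace $\lambda$ by $\lambda+\mu$. Only weights in $F(\lambda)$ grow, each by at most $1$, and no $\rho_e$ decreases. This preserves the first condition in \eqref{eq:invariants}. The second is preserved because $\langle\mu,c\rangle<\mu(E)/10$.

Each step increases $\lambda(E)$ by at least $1$. But \eqref{eq:invariants} and Lemma~\ref{lem:response} give $\frac19(\lambda(E)-|E|)\le\frac1{10}\lambda(E)$, that is, $\lambda(E)\le10|E|$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F$ from Proposition~\ref{prop:extract}, and note that $2q\ge k/1000$. Let $K$ be a shortcut graph that achieves $\frac1{10}\bone_F$, and put $D=\frac12L_K+\frac1{2n}I\succ0$. Every cut of $G$ has an edge, so $\frac1nI\cutle L_G$, and hence $D\cutle L_G$. For $e\in F$ we have $D\succeq\frac\kappa{20}L_e$. By Fact~\ref{fact:reff}, $\reff_D(e)\le20/\kappa=O(\log^3(k)/k)$.
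\end{proof}

\section{Shortcuts for a Locally Connected Chain}\label{sec:chain}

It remains to prove Theorem~\ref{thm:chain}. Let $P_1,\dots,P_r$ be a locally connected chain, listed from fine to coarse, with $|P_r|\ge2$. Put $P_{r+1}=\{V\}$ and $m_j=|E(P_j)|$. We call the chain \emph{sparse} if $m_{j+1}\le m_j/k$ for all $j\le r$.

\begin{proposition}\label{prop:sparse}
For every sparse chain there are a random weighted graph $K$ and a random set $B\subseteq E$, on a finite probability space, such that $\E L_K\cutle L_G$ and, in every outcome,
\[
|B\cap E(P_j)|\ge m_j/4\ \text{ for all }j,\qquad\quad L_K\succeq\ell\kappa L_e\ \text{ for all }e\in B .
\]
\end{proposition}

We first show that the proposition implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
For each integer $a\ge0$, let $Q_a$ be the coarsest partition in the chain with $2^a\le|E(Q_a)|<2^{a+1}$, if there is one. Group the $Q_a$ by the residue of $a$ modulo $\ell$. Each group is a sparse chain, because $2^{\ell-1}\ge k$. Apply Proposition~\ref{prop:sparse} to each group, using the empty graph and the empty set for an empty group. Let $K$ be the average of the $\ell$ graphs, let $B$ be the union of the $\ell$ sets, and put $c_e=\Pr[e\in B]$.

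We have $L_K\succeq\kappa L_e$ whenever $e\in B$, and $L_K\succeq0$ always. Thus $\E L_K\succeq\kappa c_eL_e$. Since $\E L_K\cutle L_G$, the vector $c$ is achievable. For any $P\neq\{V\}$ in the chain, some $E(Q_a)$ is a subset of $E(P)$ of at least half its size. So $|B\cap E(P)|\ge|E(P)|/8$ in every outcome, and we take expectations.
\end{proof}

For the rest of the section we fix a sparse chain. For each $j\le r$, color the parts of $P_j$ red and blue. Let $H_j$ be the set of edges of $E(P_j)\setminus E(P_{j+1})$ that join a red part to a blue part. A uniformly random coloring captures half of these edges on average, so we can fix the colorings with
\begin{equation}\label{eq:H}
|H_j|\ge\tfrac12(m_j-m_{j+1})\ge0.499\,m_j .
\end{equation}

\subsection{Construction of Edge-Disjoint Pieces}\label{sec:pieces}

\begin{definition}
A \emph{piece of level $j$} is a subtree $Z$ of $G$ inside one part of $P_j$, together with a set $H(Z)\subseteq H_j$ of between $q$ and $3q$ edges, each with an endpoint in $Z$. The piece has the color of its part.
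\end{definition}

\begin{lemma}\label{lem:pieces}
There is a random family of red pieces with the following properties.
\begin{enumerate}
\item The trees of all the pieces, over all levels, are edge-disjoint. Each edge of $G$ lies in one of them with probability at most $2/q$.
\item For each $j$, the sets $H(Z)$ of the pieces of level $j$ are disjoint, and they cover all but at most $0.032\,m_j$ edges of $H_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_0$ be the partition into singletons. For $0\le j\le r$ and $C\in P_{j+1}$, contract the parts of $P_j$ in $G[C]$. The resulting graph is $2q$-edge-connected, so by Theorem~\ref{thm:nw} it has $q$ edge-disjoint spanning trees. Pick one of them uniformly at random, and let $T_j$ be the union of the picked trees over all $C\in P_{j+1}$. Then $T_j\subseteq E(P_j)\setminus E(P_{j+1})$ and $|T_j|\le|P_j|$. Each edge lies in $T_0\cup\dots\cup T_r$ with probability at most $1/q$.

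We process the levels $j=1,\dots,r$ in order. We maintain an edge set $N$, the \emph{network}, which satisfies the following invariant at the start of level $j$.
\begin{quote}
$(*)$\quad The edges of $N$ lie inside the parts of $P_j$. Each part $C\in P_j$ contains a tree $N_C$, with edges in $N$, that includes every vertex of $C$ incident to $E(P_j)$.
\end{quote}
Initially $N=T_0$, which satisfies $(*)$ for $j=1$. Level $j$ has four steps.
\begin{enumerate}
\item[(a)] Call a red part \emph{active} if it meets at least $q$ edges of $H_j$. In each active part $C$, place a token at the red endpoint of each such edge, and split $N_C$ into pieces by Lemma~\ref{lem:split}.
\item[(b)] For each piece $Z$, choose $e_Z\in H(Z)$ uniformly at random. Let $\beta(Z)$ be the blue part at its other end. Form an auxiliary graph on the blue parts, with a \emph{link} between $\beta(Z)$ and $\beta(Z')$ for each pair of pieces $Z,Z'$ that share a vertex. Choose a maximal forest of links, and \emph{keep} the two pieces of each link in it.
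\item[(c)] Let $W$ be the set of endpoints of the edges in $T_j\cup E(P_{j+1})$. For each vertex of $W$ in an active part, also \emph{keep} one piece containing it.
\item[(d)] Output all pieces that were not kept, and delete their edges from $N$. Add to $N$ the set $T_j$ and the edge $e_Z$ of each kept piece $Z$.
\end{enumerate}

\emph{The invariant.} We claim that any two vertices $w,w'\in W$ in the same part $C\in P_j$ are connected in the new network. Both lie in $N_C$. If $C$ is not active, then $N_C$ is untouched and the claim is clear. In particular, all blue trees are untouched.

If $C$ is active, then $w$ and $w'$ lie in kept pieces $Z$ and $Z'$. The edges $e_Z$ and $e_{Z'}$ connect them to $N_{\beta(Z)}$ and $N_{\beta(Z')}$. Since the pieces of $C$ cover the tree $N_C$, one can pass from $Z$ to $Z'$ through pieces that successively share a vertex. Hence $\beta(Z)$ and $\beta(Z')$ are connected in the auxiliary graph, and so also in the chosen forest. A link of this forest, with pieces $Y$ and $Y'$, is realized in the new network: $N_{\beta(Y)}$ is connected to $N_{\beta(Y')}$ through $e_Y$, $Y$, $Y'$ and $e_{Y'}$. This proves the claim.

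The edges of $T_j$ connect the parts of $P_j$ within each part of $P_{j+1}$, and their endpoints are in $W$. By the claim, all vertices of $W$ in one part of $P_{j+1}$ are therefore connected in the new network. All added edges lie inside parts of $P_{j+1}$. This gives $(*)$ for $j+1$ when $j<r$.

\emph{Property 1.} At level $j$, only edges of $E(P_j)\setminus E(P_{j+1})$ are added to the network. So an edge enters the network at most once, and it leaves for good when it is output. The output trees are thus edge-disjoint. An edge enters only if it lies in some $T_j$ or is chosen as some $e_Z$. It belongs to $H(Z)$ for at most one red piece $Z$, and $|H(Z)|\ge q$. So each of the two events has probability at most $1/q$.

\emph{Property 2.} The sets $H(Z)$ are disjoint by construction. At level $j$ we keep at most $2|P_j|+|W|\le4|P_j|+2m_{j+1}$ pieces, each with at most $3q$ edges of $H_j$. Each red part that is not active meets fewer than $q$ edges of $H_j$. By \eqref{eq:parts} and sparsity, the number of edges of $H_j$ missed by the output pieces is at most
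\[
13q|P_j|+6q\,m_{j+1}\le 32q\,m_j/k\le0.032\,m_j .\qedhere
\]
\end{proof}

\subsection{Upper-bounding the Effective Resistances}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Apply Lemma~\ref{lem:pieces} twice, the second time with the colors exchanged. This gives a family of red and blue pieces in which each edge of $G$ lies in at most $4/q$ trees in expectation. Sums over $Z$ below range over this whole family.

\emph{The graph $K$.} For each piece $Z$, let $U_Z$ be the set of endpoints in $Z$ of the edges of $H(Z)$. Since $|U_Z|\le3q\le2^\ell$, Lemma~\ref{lem:dyadic} gives a graph $K_Z$ and a vertex $r_Z$. Define $K$ by
\[
L_K=\frac12L_G+\frac{q}{16\ell}\sum_ZL_{K_Z}.
\]
We have $\E\sum_ZL_{K_Z}\cutle2\ell\cdot\frac4q\,L_G$, and therefore $\E L_K\cutle L_G$.

\emph{The set $B$.} Let $\Gamma_j$ be the following graph on the pieces of level $j$. Each edge of $H_j$ that lies in $H(Z)\cap H(Z')$, for a red piece $Z$ and a blue piece $Z'$, becomes an edge between $Z$ and $Z'$. By \eqref{eq:H} and Lemma~\ref{lem:pieces}, $\Gamma_j$ has at least $(0.499-0.064)m_j=0.435\,m_j$ edges. It has at most $2m_j/q$ vertices, and its degrees are at most $3q$.

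By Fact~\ref{fact:foster}, at most $m_j/8$ edges of $\Gamma_j$ have $R_e>16/q$. Let $B_j$ consist of the other edges, and put $B=\bigcup_jB_j$. Then $B_j\subseteq E(P_j)$ and $|B_j|\ge m_j/4$.

\emph{The resistance bound.} Fix $x\in\R^V$. For each piece put $y_Z=x_{r_Z}$ and $\omega_Z=\max_{u\in U_Z}|x_u-y_Z|$. By Lemma~\ref{lem:dyadic},
\[
\Phi:=\frac1q\,x\tp L_Gx+\sum_Z\omega_Z^2\ \le\ \frac1q\,x\tp L_Gx+\ell\sum_Zx\tp L_{K_Z}x\ \le\ \frac{16\ell^2}{q}\,x\tp L_Kx .
\]
If an edge $\{u,v\}$ of $G$ joins $Z$ and $Z'$ in $\Gamma_j$, then $|x_u-x_v|$ and $|y_Z-y_{Z'}|$ differ by at most $\omega_Z+\omega_{Z'}$. We use this in both directions. First, summing over the edges of $\Gamma_j$ and using the degree bound,
\[
y\tp L_{\Gamma_j}y\ \le\ 3\Big(x\tp L_Gx+3q\sum_Z\omega_Z^2\Big)\ \le\ 9q\,\Phi .
\]
Second, let $e=\{u,v\}\in B_j$ join $Z$ and $Z'$. Fact~\ref{fact:foster} gives $(y_Z-y_{Z'})^2\le\frac{16}q\cdot9q\,\Phi=144\,\Phi$. Hence
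\[
(x_u-x_v)^2\ \le\ 3\big((y_Z-y_{Z'})^2+\omega_Z^2+\omega_{Z'}^2\big)\ \le\ 435\,\Phi\ \le\ \frac{7000\,\ell^2}{q}\,x\tp L_Kx .
\]
Since $x$ was arbitrary, $L_K\succeq\ell\kappa L_e$.
\end{proof}

This completes the proofs of Theorems \ref{thm:chain} and \ref{thm:main}.

\end{document}
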